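\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
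\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}

\title[Weak Fano threefolds with sextic del Pezzo fibrations]{Weak Fano threefolds with sextic del Pezzo fibrations: isomorphism classes and flopping curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sextic del Pezzo fibration over $\P^1$ has an associated double covering $B$ and an associated triple covering $T$.
We classify these fibrations up to isomorphism by torsion-free sheaves of rank one on $B\times_{\P^1}T$, and we determine exactly which sheaves give weak Fano threefolds.
Every pair of coverings with $3g(B)+2g(T)\le 10$ is realized by a weak Fano threefold with a flop.
We also count the flopping curves of all such threefolds; with multiplicity, exactly $3^{g(B)}2^{g(T)}$ of them are sections.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the biregular classification of weak Fano threefolds with sextic del Pezzo fibrations.
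A smooth projective threefold $X$ is \emph{weak Fano} if $-K_X$ is nef and big.
By a \emph{sextic del Pezzo fibration} we mean an extremal contraction $\vp\colon X\to\P^1$ of a smooth projective threefold whose general fiber is a del Pezzo surface of degree $6$. In particular $\rho(X)=2$.
Jahnke--Peternell--Radloff \cite{JPR05,JPR11} studied the numerical possibilities for weak Fano threefolds of this kind.
Fukuoka \cite{Fuk17,Fuk19} refined their list and constructed examples.

\subsection{The table of flops}

A sextic del Pezzo surface has two families of twisted cubics and three families of conics.
For a fibration $\vp$, they define a double covering $B\to\P^1$ and a triple covering $T\to\P^1$ by smooth connected curves.
Throughout the paper we put $\beta=g(B)$ and $\tau=g(T)$. By \cite[Theorem~A]{Fuk18},
\begin{equation}\label{eq-inv}
d:=(-K_X)^3=22-6\beta-4\tau\quad\text{and}\quad h^{1,2}(X)=\beta+\tau .
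\end{equation}
Suppose that $X$ is weak Fano and that its anti-canonical contraction $\psi\colon X\to\ol X$ is small.
By \cite{JPR11} and (\ref{eq-inv}), the flop $X^+$ is described by one of the rows in the first four columns of Table~\ref{table}.
We keep the numbering of \cite[Table~1]{Fuk19}, where No.6 has a divisorial $\psi$.

\begin{table}[h]
\caption{The flops and their flopping curves.}\label{table}
\begin{tabular}{|c||c|c|l||c|l|}
\hline
No.&$(\beta,\tau)$&$d$&$X^+$&$n_1$&non-zero $n_k$, $k\ge2$\\
\hline\hline
1&$(0,0)$&22&$B_5$, $(0,4)$&1&\\
2&$(0,1)$&18&$\Q^3$, $(1,6)$&2&\\
3&$(1,0)$&16&$\P^3$, $(1,6)$&3&\\
4&$(0,2)$&14&conic bundle&4&\\
5&$(1,1)$&12&dP$_6$&6&\\
7&$(2,0)$&10&$V_{10}$, point&9&\\
8&$(0,3)$&10&$V_9$, $(0,2)$&8&\\
9&$(1,2)$&8&$B_4$, $(1,6)$&12&\\
10&$(2,1)$&6&$V_{10}$, $(1,6)$&18&\\
11&$(2,1)$&6&dP$_6$&\multicolumn{2}{c|}{does not occur}\\
12&$(0,4)$&6&dP$_6$&16&$n_2=1$\\
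13&$(3,0)$&4&dP$_6$&27&$n_3=1$\\
14&$(1,3)$&4&$V_9$, $(1,6)$&24&$n_2=3$\\
15&$(1,3)$&4&dP$_6$&\multicolumn{2}{c|}{does not occur}\\
16&$(2,2)$&2&dP$_6$&36&$n_2=9$, $n_3=4$\\
17&$(0,5)$&2&dP$_6$&32&$n_2=15$, $n_4=1$\\
\hline
\end{tabular}
\end{table}

\begin{center}\textbf{How to read Table~\ref{table}.}\end{center}
\begin{itemize}
\item ``$V$, $(g,e)$'' is the blowing-up of $V$ along a smooth curve of genus $g$ and degree $e$, and ``$V$, point'' is the blowing-up at a point. Here $\Q^3$ is a quadric, $B_e$ is a Fano threefold of index $2$ and degree $e$, and $V_g$ is a prime Fano threefold of genus $g$.
\item ``dP$_6$'' is a sextic del Pezzo fibration. The conic bundle has base $\P^2$ and a quartic discriminant.
\item The last two columns are results of this paper. The integer $n_k$ counts the flopping curves of degree $k$ over $\P^1$, with the usual multiplicities (see Subsection~\ref{sub-mult}). For an Atiyah flop it is the actual number of such curves.
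\end{itemize}

The main theorem of \cite{Fuk19} gives examples of No.10, No.14 and No.16.
For the first two examples it shows that the flop is an Atiyah flop, of $18$ sections and of $24$ sections and $3$ bisections respectively.
No.11 and No.15 are left open there.

\subsection{Main results}

Instead of looking for examples row by row, we determine all the threefolds.
Fix smooth connected coverings $B$ and $T$ of $\P^1$ of degrees $2$ and $3$, with arbitrary ramification, and set
\[D:=B\times_{\P^1}T .\]
This curve is integral and may be singular.
A \emph{twist} of a sheaf $\mc N$ on $D$ is a sheaf $\mc N\otimes L_B\otimes L_T$ with $L_B\in\Pic B$ and $L_T\in\Pic T$.
A sextic del Pezzo fibration is \emph{marked} if its coverings are identified with $B$ and $T$.

A torsion-free sheaf $\mc N$ of rank one on $D$ is also a vector bundle of rank $6$ on $\P^1$.
Let $\mc E(\mc N)$ be the sheaf of $\mc O_B$-valued cubic forms $P$ on this bundle which satisfy
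\begin{equation}\label{eq-E}
P(ban)=b\Nm(b)\Nm(a)P(n)\qquad(b\in\mc O_B,\ a\in\mc O_T,\ n\in\mc N).
\end{equation}
It is a vector bundle of rank $3$ on $B$.

\begin{thm}\label{thm-class}
There is a bijection $\mc N\mapsto X(\mc N)$ from the torsion-free sheaves of rank one on $D$, taken up to twists, to the isomorphism classes over $\P^1$ of marked sextic del Pezzo fibrations.
The threefold $X(\mc N)$ is weak Fano if and only if the following conditions hold.
\begin{enumerate}[\rm(a)]
\item $3\beta+2\tau\le10$.
\item $H^0(D,\mc N')=0$ for every twist $\mc N'$ of $\mc N$ with $\chi(\mc N')\le-\beta-\tau$.
\item If $(\beta,\tau)=(0,5)$, then $\mc E(\mc N)$ is a direct sum of three isomorphic line bundles on $B\simeq\P^1$.
\end{enumerate}
\end{thm}

Next we show that the coverings, and not only their genera, can be prescribed.

\begin{thm}\label{thm-exist}
Let $B$ and $T$ be arbitrary, let $\mc N$ be a very general line bundle on $D$, and set $X=X(\mc N)$.
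\begin{enumerate}[\rm(1)]
\item Every section $\s$ of $\vp$ satisfies $-K_X.\s\ge0$. Equality holds for exactly $3^\beta2^\tau$ sections, and their normal bundles are $\mc O(-1)^{2}$.
\item If $3\beta+2\tau\le10$, then $X$ is weak Fano and $\psi$ is a flopping contraction.
\end{enumerate}
\end{thm}

By \cite[Theorem~A]{Fuk18}, the intermediate Jacobians of weak Fano threefolds with sextic del Pezzo fibrations are therefore exactly the products $\Jac B\times\Jac T$ with $3\beta+2\tau\le10$.
Finally, we extend Fukuoka's description of the flopping locus from two examples to every flop.

\begin{thm}\label{thm-flop}
\begin{enumerate}[\rm(1)]
\item For every weak Fano threefold with a sextic del Pezzo fibration and small $\psi$, the numbers $n_k$ are those of Table~\ref{table}. In particular $n_1=3^\beta2^\tau$. No.11 and No.15 do not occur.
\item Each of the other $14$ rows contains a threefold whose flop is an Atiyah flop. Outside No.14, No.16 and No.17, this holds for the threefold of Theorem~\ref{thm-exist}~(2) for every choice of $B$ and $T$.
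\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm-class} includes the threefolds with divisorial $\psi$, although we do not sort them into types.
The list of links in Table~\ref{table} is used only for Theorem~\ref{thm-flop}.
For No.14, No.16 and No.17 we do not prove that an Atiyah flop occurs for every pair of coverings.
\end{rem}

\subsection{Strategy and related work}

A sextic del Pezzo surface is toric, so it is the quotient of an open subset of $\mathbb A^6$ by a torus \cite{Cox95}.
Over a field, the relevant tori are built from a quadratic and a cubic algebra \cite{CKM07,Blu10}.
In Section~\ref{sec-class} we show that this quotient description extends across all singular fibers, including the non-normal ones, with $\mathbb A^6$ replaced by the total space of $\mc N$.
The tool is Fukuoka's relative double projection.
Families with milder singularities were studied by other methods by Kuznetsov \cite{Kuz17} and Kresch--Tschinkel \cite{KT19}.

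Sections of $\vp$ then become global sections of twists of $\mc N$, and Section~\ref{sec-sections} counts them by a Brill--Noether computation.
Section~\ref{sec-nef} bounds the anti-canonical degree of all other curves and completes the proof of Theorem~\ref{thm-class}.
Theorems~\ref{thm-exist} and \ref{thm-flop} are proved in Sections~\ref{sec-exist} and \ref{sec-flop}.

\begin{NC}
The ground field is $\C$.
We put $H=-K_X$ and let $F$ be the class of a fiber of $\vp$.
For a scheme $Y$ over $\P^1$, we write $Y_t$ for a fiber, $Y_B$ and $Y_T$ for the base changes, and $Y^\circ$ for the locus where $Y\to\P^1$ is smooth.
Sheaves on $Y_B$, $Y_T$ and $D$ are identified with their direct images under the finite projections, and pull-backs are often suppressed.
The total space of a vector bundle $\mc N$ on $\P^1$ is $\V(\mc N)$, and its fiber at $t$ is $\mc N_t$.
An open subset is \emph{big} if its complement has codimension at least $2$.
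\end{NC}

\section{Classification of sextic del Pezzo fibrations}\label{sec-class}

The aim of this section is to construct the bijection in Theorem~\ref{thm-class}.

\subsection{Preliminaries}

We use the following standard facts (see \cite[Sections~1 and 2]{Fuk18}).
We have $\Pic X=\Z H\oplus\Z F$.
Every fiber is integral and is embedded in $\P^6$ by $H$.
Moreover $R^i\vp_*\mc O(H)=0$ for $i>0$, so Riemann--Roch gives $h^0(H)\ge\chi(H)=d/2+3$.

On the geometric generic fiber, let $h_1,h_2$ be the classes of twisted cubics and $c_1,c_2,c_3$ the classes of conics.
These two Galois sets are the geometric generic fibers of $B$ and $T$.
The six lines have classes $h_j-c_i$, and the Galois group permutes them transitively.
In particular, the generic point of a section lies on no line.
Every section is contained in the big open subset $X^\circ$.

\begin{thm}[{\cite[Proposition~2.1]{Fuk18}, \cite[Proposition~3.5]{Fuk17}}]\label{thm-proj}
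Let $\s$ be a section of $\vp$, and let $E\subset\Bl_\s X$ be the exceptional divisor.
Finitely many lines in the fibers meet $\s$.
Flopping their proper transforms, if there are any, gives the blowing-up $\wt Q$ of a quadric fibration $q\colon Q\to\P^1$ along a trisection isomorphic to $T$.
The divisor $-K_{\wt Q}$ is nef and big over $\P^1$, and the exceptional divisor $R$ of $\wt Q\to Q$ satisfies
\begin{equation}\label{eq-R}
R\sim H-3E+(H.\s+\beta+\tau-1)F .
\end{equation}
Conversely, every quadric fibration with a smooth connected trisection such that $-K_{\wt Q}$ is nef and big over $\P^1$ arises in this way.
\end{thm}

Here a quadric fibration has a smooth total space of Picard rank $2$, and we have simplified the coefficient in (\ref{eq-R}) by (\ref{eq-inv}).
On the geometric generic fiber, the rulings of $Q$ have classes $h_j-E$, the divisor $R$ consists of the three conics through $\s$, and $E$ is the plane section through $T$.

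The condition on $-K_{\wt Q}$ holds if and only if each length $3$ scheme $T_t$ spans a plane.
Indeed, a line containing $T_t$ lies in $Q_t$ and has negative anti-canonical degree on $\wt Q$.
If $T_t$ spans a plane, then its ideal sheaf is $2$-regular, so $-K_{\wt Q}$ is relatively globally generated near $t$. Its degree on the fibers is $5$.

\subsection{Presentations}

Let $\G_B$ and $\G_T$ be the group schemes of units of $\mc O_B$ and $\mc O_T$ over $\P^1$. Set
\[G:=(\G_B\times\G_T)/\G_m ,\]
where $\G_m$ is embedded by $\lambda\mapsto(\lambda,\lambda^{-1})$.
This embedding is split by $(b,a)\mapsto(\Nm b\Nm a)^{-1}$.
Hence $G$ is smooth and affine with connected fibers, and the $G$-torsors on a $\P^1$-scheme $Y$ are classified by $(\Pic Y_B\oplus\Pic Y_T)/\Pic Y$.
The group $G$ acts on $\V(\mc N)$ by multiplication.

\begin{defi}
A torsion-free sheaf $\mc N$ of rank one on $D$ \emph{presents} a marked fibration $X$ if there are a big $G$-invariant open subset $U\subset\V(\mc N)$ and a $G$-torsor $\rho\colon U\to X^\circ$ over $\P^1$ with the following property.
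On the geometric generic fiber, the coordinate $x_{ji}$ belonging to the point $(h_j,c_i)$ of $D$ cuts out the inverse image of the line of class $h_j-c_i$.
\end{defi}

\begin{prop}\label{prop-class}
\begin{enumerate}[\rm(1)]
\item Every marked fibration is presented by some $\mc N$, and every $\mc N$ presents some marked fibration.
\item If $\mc N$ presents $X$ and $\mc N'$ presents $X'$, then $X\simeq X'$ as marked fibrations if and only if $\mc N'$ is a twist of $\mc N$.
\end{enumerate}
\end{prop}

The fibration presented by $\mc N$ is the threefold $X(\mc N)$ of Theorem~\ref{thm-class}.
We prepare three lemmas for the proof.

\subsection{Quadric fibrations with a trisection}

Locally on $\P^1$, write $\mc O_B=\mc O[y]/(y^2-f)$, where $f$ has simple zeros.
Let $W$ be a vector bundle of rank $2$ on $B$, viewed as a bundle of rank $4$ on $\P^1$.
In the Grassmann bundle of rank $2$ quotients of $W$, let $Q(W)$ be the subscheme defined by the linear Pl\"ucker equations $yw\wedge w'+w\wedge yw'=0$ for $w,w'\in W$. Let
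\[0\to\mc K\to W\to\mc S\to0\]
be the universal sequence on $Q(W)$.
The next lemma is a form of the well-known correspondence between quadric fibrations and ruled surfaces over $B$ (cf.\ \cite{HT12}).

\begin{lem}\label{lem-QW}
\begin{enumerate}[\rm(1)]
\item $q\colon Q=Q(W)\to\P^1$ is a quadric fibration. The sheaves $\mc K$ and $\mc S$ are $\mc O_B$-modules, invertible on $Q^\circ_B$, and $W=q_*\mc S$. No non-zero element of $W_t$ vanishes identically on $Q_t$.
\item The points of $Q_t^\circ$ are the quotients $[w]=W_t/\mc O_{B_t}w$, where $w$ is part of an $\mc O_{B_t}$-basis. The linear forms vanishing at $[w]$ are those in $w\wedge W_t$.
\item Every quadric fibration whose rulings define the covering $B$ is of the form $Q(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a local $\mc O_B$-basis $e_1,e_2$ of $W$. The linear equations leave the coordinates
\[x_0=e_1\wedge ye_1,\quad x_1=e_1\wedge ye_2,\quad x_2=e_2\wedge ye_2,\quad z=e_1\wedge e_2,\]
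and the Pl\"ucker relation becomes
\begin{equation}\label{eq-quadric}
x_0x_2-x_1^2+fz^2=0 .
\end{equation}
Thus $Q$ is smooth with integral fibers.
On the geometric generic fiber, $W$ is the sum of two eigenspaces $W_1,W_2$ of $y$, and $Q$ parametrizes the sums of rank one quotients of $W_1$ and $W_2$.
Hence the rulings define $B$, we have $\rho(Q)=2$, and $\mc K$ is stable under $y$.

An element $w=\lambda e_1+\mu e_2$ generates $\mc S$ over $\mc O_B$ where $w\wedge yw=\lambda^2x_0+2\lambda\mu x_1+\mu^2x_2$ is non-zero.
So $\mc S$ and $\mc K$ are invertible away from the vertices of the singular fibers.
This gives the first part of (2). The second part is read off by taking $w=e_1$.
An element of $W_t$ vanishing at $[e_1]$ and $[e_2]$ is zero.
Hence $W\to q_*\mc S$, which is generically an isomorphism, is an isomorphism.

For (3), split off locally a non-degenerate ternary form from the equation of the given fibration $Q$.
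It is isotropic by Tsen's theorem, so $Q$ is locally of the form (\ref{eq-quadric}), and $f$ has simple zeros since $Q$ is smooth.
Choose a line bundle on $Q^\circ_B$ whose class on the generic fiber is the tautological ruling.
Since the fibers are integral, it agrees locally over $\P^1$ with the sheaf $\mc S$ of these local models.
By (1), its direct image $W$ and the evaluation map identify $Q$ with $Q(W)$.
\end{proof}

Let $\mc N$ be torsion-free of rank one on $D$. It is locally free of rank $2$ on $T$.
We call an $\mc O_B$-linear map $W\to\mc N$ \emph{admissible} if the induced map
\[\textstyle\bigwedge^2_{\mc O_{\P^1}}W\to\bigwedge^2_{\mc O_T}\mc N\]
of sheaves on $\P^1$ is surjective.
Then $W\otimes\mc O_T\to\mc N$ is surjective.
Since $y$ has trace zero on $\mc N$, it defines a morphism $T\to Q(W)$ with $\mc S|_T=\mc N$.
Admissibility says precisely that this morphism is an embedding and that each $T_t$ spans a plane.
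Conversely, such an embedding gives the admissible map $W\to\mc S|_T$.
By Theorem~\ref{thm-proj} and Lemma~\ref{lem-QW}, each admissible map gives a marked fibration with a section, and every marked fibration with a section is obtained in this way.

\begin{lem}\label{lem-adm}
Every $\mc N$ receives an admissible map.
\end{lem}

\begin{proof}
Fix $t\in\P^1$ and set $A=\mc O_{T_t}$.
We first find $w_1,w_2\in\mc N_t$ such that $w_1\wedge yw_1$, $w_1\wedge w_2$ and $w_1\wedge yw_2$ span $\bigwedge^2_A\mc N_t$ over $\C$.
Take a basis $e_1,e_2$ of $\mc N$ over the semi-local ring of $T$ along $T_t$, and write
$y=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$.
The entry $c$ is the value at $e_1$ of the quadratic form $w\wedge yw$, so for general $e_1$ it generates the ideal $(a,b,c)$.
Then $c^2$ divides $a^2+bc=f$, whose divisor on $T$ has degree at most $3$ over $t$.
Hence $\dim A/cA\le1$ and $A=\C+cA$.
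Multiplying $e_1$ by a unit, we may assume that $1$ and $c$ are linearly independent in $A$.
For $w_1=e_1$ and $w_2=ue_1+e_2$, the three products are $c$, $1$ and $uc-a$.
They form a basis of $A$ for a suitable $u$.

Thus the pairs $(w_1,w_2)$ for which admissibility fails at $t$ form a proper closed subset of $\mc N_t^2$.
If $t$ is not a branch point, this subset has codimension at least $2$.
Indeed, a pair is then a system of six vectors in $\C^2$. It is bad only if a vector is zero, or two of the three resulting points of $\P^1\times\P^1$ coincide, or all three lie on a line.
Now take $r$ such that $\mc N(r)$ is globally generated on $\P^1$.
A dimension count shows that a general map $\mc O_B\otimes\mc O_{\P^1}(-r)^2\to\mc N$ is admissible.
\end{proof}

\subsection{Construction of the presentation}

\begin{lem}\label{lem-pres}
If $(X,\s)$ comes from an admissible map $W\to\mc N$, then $\mc N$ presents $X$.
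\end{lem}

\begin{proof}
The sheaf $\mc K$ induces a line bundle on a big open subset of the smooth variety $X^\circ_B$.
We extend it to $X^\circ_B$ and denote it by the same letter. Its class on the generic fiber is $-h_j$.
On $X^\circ_T$, let $\mc L=\mc O(R')$, where $R'$ is the closure of the conic of class $c_i$ through $\s$ in the generic fiber.
Let $\rho\colon U\to X^\circ$ be the $G$-torsor of pairs of generators of $\mc K$ and $\mc L$ modulo $\G_m$.
The map $\mc K\to W\to\mc N$ and the trivialization of $\mc L$ outside $R'$ give an equivariant rational map
\[\Phi\colon U\dashrightarrow\V(\mc N),\qquad(w,a)\mapsto aw .\]

On the geometric generic fiber, the $(j,i)$-component of $\mc K\to\mc N$ vanishes on the line of the $j$-th ruling of $Q$ through the $i$-th point of $T$.
The total transform of this line on $X$ is the sum of the $i$-th conic through $\s$ and the line of class $h_j-c_i$.
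So the components of $\Phi$ are the equations of the six lines.
By \cite{Cox95}, $\Phi$ embeds the geometric generic fiber of $U$ as a big open subset of $\mathbb A^6$.

Now fix $t\in\P^1$. The fiber $U_t$ is irreducible.
Near its general point we may identify $X$ with $Q$, and $\Phi$ is regular there.
The differential of $\Phi|_{U_t}$ at $(w,a)$ has image $a(W_t+Aw)$, where $A=\mc O_{T_t}$.
A general point $[w]$ does not lie on the plane spanned by $T_t$.
By Lemma~\ref{lem-QW}~(2), $w\wedge W_t$ therefore maps onto $\bigwedge^2_A\mc N_t$.
Hence $w$ is part of an $A$-basis of $\mc N_t$, and $W_t$ maps onto $\mc N_t/Aw$.
So the differential is surjective. Both sides have dimension $6$, so $\Phi$ is \'etale at the general point of $U_t$.

We have shown that $\Phi$ is regular and \'etale in codimension one.
Since $U$ is smooth and $\V(\mc N)$ is smooth and affine over $\P^1$, it is regular and \'etale everywhere.
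It is birational, so it is an open immersion by Zariski's main theorem.
Its image meets every fiber and is big in the generic fiber. Hence it is big.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-class}]
Every del Pezzo fibration has a section, so (1) follows from Lemmas~\ref{lem-adm} and \ref{lem-pres}.

(2) Twisting $U\subset\V(\mc N)$ by a $G$-torsor on $\P^1$ does not change the quotient.
Hence every twist of $\mc N$ presents $X$.
If the same sheaf presents $X$ and $X'$, then the quotient of $U\cap U'$ is a big open subset of both.
Their anti-canonical divisors are ample over $\P^1$, so $X\simeq X'$.

Conversely, let $X=X'$. The torsors $U$ and $U'$ are isomorphic on the geometric generic fiber.
Their difference is given by line bundles on $X^\circ_B$ and $X^\circ_T$ which are trivial on the generic fibers.
As all fibers are integral, these bundles come from $B$ and $T$.
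After twisting $\mc N$, we thus have an equivariant isomorphism $U\simeq U'$.
It extends to $\V(\mc N)\simeq\V(\mc N')$ because both subsets are big.
The extension commutes with scalars, so it is linear. It commutes with $\G_B$ and $\G_T$, so it is $\mc O_D$-linear.
\end{proof}

\section{Counting sections}\label{sec-sections}

In this section we describe the sections of $X=X(\mc N)$. Set
\[m(\mc N):=\chi(\mc N)+\beta+\tau-1 .\]
A twist changes this number by $3\deg L_B+2\deg L_T$, which can be any integer.
The Lie algebra of $G$ is $\mathfrak g=(\mc O_B\oplus\mc O_T)/\mc O_{\P^1}$. It has rank $4$ and $\chi(\mathfrak g)=1-\beta-\tau$.
The exact sequence $0\to\mathfrak g\to\mc N\to\rho^*T_{X/\P^1}\to0$ on $U$ therefore gives
\begin{equation}\label{eq-euler}
\rho^*\mc O(H)\simeq\mc O_U\otimes\mc O_{\P^1}(m(\mc N)).
\end{equation}
Let $0\ne n\in H^0(\mc N)$. Since $D$ is integral, all six coordinates of $n$ are generically non-zero.
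So $n$ lies generically in $U$ and defines a section $\s_n$ of $\vp$.

\begin{lem}\label{lem-sec}
\begin{enumerate}[\rm(1)]
\item We have $H.\s_n\le m(\mc N)$, with equality if and only if $n(\P^1)\subset U$.
\item Every section $\s$ equals $\s_n$ for a global section $n$ of a twist $\mc N'$ with $m(\mc N')=H.\s$.
\item A section passes through every point of $X^\circ$.
\end{enumerate}
In particular, condition {\rm(b)} of Theorem~\ref{thm-class} holds if and only if $H.\s\ge0$ for all sections $\s$.
\end{lem}

\begin{proof}
(1) Put $m=m(\mc N)$.
By (\ref{eq-euler}), local sections of $\vp_*\mc O(H)$ give $\mc O(m)$-valued functions on $U$, and these extend to $\V(\mc N)$.
Evaluation at $n$ is a non-zero map $\vp_*\mc O(H)\to\mc O(m)$.
It has the same kernel as the surjection $\vp_*\mc O(H)\to\mc O(H)|_{\s_n}$, which proves the inequality.
If $n(\P^1)\subset U$, then equality holds by (\ref{eq-euler}).

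If equality holds, then the functions have no common zero along $n$.
So $\rho$ extends to a morphism $\ol U\to X^\circ$ on an open set $\ol U\supset U\cup n(\P^1)$.
Since $\rho$ is affine, so is the inclusion $U\to\ol U$.
Its complement has pure codimension one and is therefore empty.

(2) Twist $\mc N$ so that the torsor $U|_\s$ becomes trivial, and lift $\s$ to $U$.

(3) Twist $\mc N$ so that it is globally generated on $\P^1$.
\end{proof}

\begin{prop}\label{prop-count}
Suppose that $H.\s\ge0$ for all sections, and that the Hilbert scheme $\Sigma$ of sections with $H.\s=0$ is finite.
Then $\Sigma$ has length $3^\beta2^\tau$.
\end{prop}

\begin{proof}
We may assume that $m(\mc N)=0$.
Set $J=\Jac B\times\Jac T$ and $g=\beta+\tau$.
Let $\mc P$ be the product of Poincar\'e bundles of $B$ and $T$, pulled back to $D\times J$.
Let $Z$ be the scheme of pairs $(L,[n])$ with $L\in J$ and $0\ne n\in H^0(\mc N\otimes L)$.

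We claim that $Z\simeq\Sigma$.
By the assumption and Lemma~\ref{lem-sec}~(1), each such $n$ takes values in the twist of $U$.
So a family of pairs gives a family of sections.
Conversely, a family of sections over a scheme $S$ pulls $U$ back to a $G$-torsor on $\P^1\times S$.
This gives line bundles $L_B,L_T$ on $B\times S$ and $T\times S$, defined modulo $\Pic(\P^1\times S)$, and a section of $\mc N\otimes L_B\otimes L_T$ which is non-zero over each point of $S$.
By (\ref{eq-euler}) we have $3\deg L_B+2\deg L_T=0$, so we can make both degrees zero by using $\Pic\P^1$.
These two constructions are inverse to each other.

Let $\mc F^0\to\mc F^1$ be a complex of vector bundles on $J$ which computes the cohomology of $\mc N\otimes\mc P$.
Then $Z$ is the zero scheme of a section of $\mc F^1(1)$ on the bundle of lines in $\mc F^0$.
Since $\chi(\mc N)=1-g$, its expected dimension is $0$. So its length is $c_g(\mc F^1-\mc F^0)$.

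To compute this number we may replace $\mc N$ by a line bundle on the normalization $\wt D$, since sheaves of finite length contribute trivial Chern classes in cohomology.
By \cite[Chapter~VII, \S4]{ACGH}, we get $c(\mc F^1-\mc F^0)=e^\theta$, where $\theta$ is the pull-back of the theta class of $\Jac\wt D$.
The intersection form of $H^1(\wt D)$ restricts to three times that of $H^1(B)$ and twice that of $H^1(T)$.
These two subspaces are orthogonal, because the involution of $\wt D$ over $T$ acts on them by $-1$ and $+1$.
Hence $\theta=3\theta_B+2\theta_T$ and $\theta^g/g!=3^\beta2^\tau$.
\end{proof}

\section{The criterion for being weak Fano}\label{sec-nef}

In this section we bound $H.\Gamma$ from below for integral curves $\Gamma$ with $F.\Gamma\ge2$.
A vector bundle handles bisections and trisections, and the Hodge index theorem handles the rest.

\subsection{The bundle of twisted cubics}

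Choose a line bundle on $X^\circ_B$ whose class on the generic fiber is $h_j$.
It is unique up to $\Pic B$.
Let $\mc U$ be the reflexive extension to $X$ of its direct image, and set $\mc E=\vp_*\mc U$ (cf.\ \cite{Blu10,Kuz17}).
Then $\mc U$ has rank $2$, and $\mc E$ is a bundle of rank $3$ on $B$. Write
\[c_1(\mc U)=H+aF .\]
Twisting by $L\in\Pic B$ changes $a$ by $\deg L$.

One choice is the bundle associated with $U$ by the homomorphism $G\to\G_B$ in (\ref{eq-E}).
Indeed, away from the branch points, the forms (\ref{eq-E}) on the $j$-th sheet of $B$ have the basis
\begin{equation}\label{eq-monomials}
M_{ji}=x_{j1}x_{j2}x_{j3}\cdot x_{j'i}/x_{ji}\qquad(i=1,2,3;\ j'\ne j),
\end{equation}
and these monomials have class $h_j$.
Since $U$ is big, this choice gives $\mc E=\mc E(\mc N)$.

\begin{lem}\label{lem-U}
The sheaf $\mc U$ is locally free and globally generated over $\P^1$, and
\[\chi(\mc U)=\chi(\mc E)=3a+8-2\beta-\tau .\]
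\end{lem}

\begin{proof}
For a section $\s$, let $X_\s$ be the complement of $\s$ and of the lines in fibers that meet $\s$.
It is big in $X$ and maps to $Q=Q(W)$ by Theorem~\ref{thm-proj}.
After twisting $W$, the pull-back of $\mc S$ to $X_\s$ is $\mc U$.
So $\mc U$ is locally free on $X_\s$ and is generated there by $W\subset\mc E$.

The sets $X_\s$ cover $X$.
Indeed, the Zariski tangent space of $X_t\subset\P^6$ at a point $x$ has dimension at most $3$, so the lines through $x$ do not cover $X_t$.
A section through a general point of $X_t$ exists by Lemma~\ref{lem-sec}~(3), and it satisfies $x\in X_\s$.
This proves the first assertion.
The tautological divisor $\xi$ of $\P(\mc U)$ is nef and big over $\P^1$, and $-K_{\P(\mc U)}\equiv2\xi$ over $\P^1$.
By Kawamata--Viehweg vanishing, $R^i\vp_*\mc U=0$ for $i>0$.

By Lemma~\ref{lem-QW}~(1), $W$ is saturated in $\mc E$. Generically it is the pencil of twisted cubics through $\s$.
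Hence the sequence $0\to W\to\mc E\to\mc U|_\s\to0$ is exact.
On $Q^\circ$, the relative tangent bundle is the direct image of the line bundle $\mc S^2\otimes(\det_BW)^{-1}$ on $Q^\circ_B$.
The direct image of a line bundle $\mc L$ on $Q_B^\circ$ has first Chern class $\Nm\mc L-(\beta+1)F$. Thus
\[-K_Q=2c_1(\mc S)+(\beta+3-\deg_BW)F=2c_1(\mc S)+(5-\beta-\chi(W))F .\]
On the other hand, by (\ref{eq-R}), the pull-back of $-K_Q$ to $X_\s$ is $H+R\sim2H+(H.\s+\beta+\tau-1)F$.
Comparing the two expressions, we get $\chi(W)=2a+6-2\beta-\tau-H.\s$.
It remains to add $\chi(\mc U|_\s)=H.\s+a+2$.
\end{proof}

Let $w$ be a non-zero rational section of $\mc E$.
On the geometric generic fiber it defines two conjugate curves $C_j\in|h_j|$.
They are irreducible.
Indeed, the reducible members of $|h_1|$ correspond to the lines in $\P^2$ through one of three non-collinear points, and these points are conjugate over $\C(B)$.
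So $w$ vanishes there exactly on the scheme $C_1\cap C_2$ of length $2$.
If $w$ is a global section generating a subbundle $\mc O_B\subset\mc E$, then it vanishes on no fiber.
Its zero scheme $Z_w\subset X$ is then a local complete intersection curve with
\begin{equation}\label{eq-Z}
F.Z_w=2\quad\text{and}\quad\omega_{Z_w}\simeq\mc O_{Z_w}(aF).
\end{equation}

\begin{lem}\label{lem-23}
Let $\Gamma\subset X$ be an integral curve.
\begin{enumerate}[\rm(1)]
\item If $F.\Gamma=3$, then $H.\Gamma\ge6-2\beta-\tau$.
\item If $F.\Gamma=2$, then $H.\Gamma\ge4-\beta-\tau$. If equality holds, then $\Gamma$ is the horizontal part of $Z_w$ for a section $w$ of a bundle $\mc U$ with $a=-1$.
\item If $(\beta,\tau)=(0,5)$ and the bundle $\mc U$ with $a=-1$ has a non-zero section, then $H$ is not nef.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the $\mc O_B$-linear restriction map $r\colon\mc E\to\vp_*(\mc U|_\Gamma)$.
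Its target has rank $F.\Gamma$ on $B$, and Euler characteristic at most $H.\Gamma+aF.\Gamma+2$.

(1) By the discussion above, $r$ is injective. Hence $3a+8-2\beta-\tau\le H.\Gamma+3a+2$.

(2) Since $h_1^2=1$, the kernel of $r$ has rank one. Twist $\mc U$ so that this kernel is $\mc O_Bw$. Then
\[3a+8-2\beta-\tau\le(1-\beta)+H.\Gamma+2a+2,\]
that is, $H.\Gamma\ge a+5-\beta-\tau$.
By (\ref{eq-Z}), $Z_w$ agrees with $\Gamma$ over the generic point of $\P^1$.
The inclusion $\omega_\Gamma\subset\omega_{Z_w}$ thus gives an injection $\omega_\Gamma\to\mc O_\Gamma(aF)$.
Comparing Euler characteristics, we get $a\ge p_a(\Gamma)-1\ge-1$.

(3) After saturating the section, we have a subbundle $\mc O_Bw\subset\mc E$ for some $a\le-1$.
By (\ref{eq-Z}), $\chi(\mc O_{Z_w})=-a$. We also have $\chi(H+aF)=4+7a$.
The Koszul sequence $0\to\mc O\to\mc U\to\mc I_{Z_w}(H+aF)\to0$ now gives
\[3a+3=1+(4+7a)-(H.Z_w+a).\]
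Hence $H.Z_w=3a+2<0$.
\end{proof}

\subsection{Multi-sections of higher degree}

\begin{lem}\label{lem-3F}
If $|H-3F|\ne\varnothing$, then some section $\s$ has $H.\s<0$.
\end{lem}

\begin{proof}
Removing fibers, we get a prime divisor $S\sim H-jF$ with $j\ge3$.
For small $\varepsilon>0$, let $Z$ be the subscheme defined by the multiplier ideal of $(1-\varepsilon)S$.
For $e\ge-2$, the divisor
\[eF-K_X-(1-\varepsilon)S\equiv\varepsilon H+(e+(1-\varepsilon)j)F\]
is ample. So Nadel vanishing gives $H^1(\mc O_X(eF))\simeq H^1(\mc O_Z(eF))$.
The left side is non-zero for $e=-2$ and zero for $e=0$. Hence $Z$ is not contained in fibers.

It follows that a general fiber of $S$, which is a reduced anti-canonical curve, has a singularity worse than a node.
It is therefore a cuspidal curve, two tangent curves, or three concurrent curves.
Its unique singular point defines a section $\s$. Put $m=H.\s$.

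In the third case, $S$ contains the three conics through $\s$, so it is the image of $R$.
Then (\ref{eq-R}) gives $m=1-j-\beta-\tau<0$.

In the other two cases, let $I$ be the ideal of $\s$ and $s$ the equation of $S$.
The quadratic term of $s$ lies in $\mc M^2(S)$ for a line subbundle $\mc M\subset I/I^2$.
Let $\mc M'$ be the quotient, and put $u=\deg\mc M$ and $v=\deg\mc M'$. Then
\[u+v=2-m\quad\text{and}\quad2u+m-j\ge0 .\]
Let $I'\subset I$ be the inverse image of $\mc M$. Locally $I=(x,y)$ and $I'=(y,x^2)$.
The equation $s$ lies in $(I'^2+I^3)(S)$, and $(I'^2+I^3)/I'^2\simeq\mc M'^3$.

For a cusp, the image of $s$ in $\mc M'^3(S)$ is non-zero, so $3v+m-j\ge0$.
Hence $6(u+v)+5(m-j)\ge0$, that is, $m\le12-5j<0$.

For a tacnode, $s$ lies in $I'^2(S)$. Its image in $\Sym^2(I'/II')(S)$ has non-zero discriminant.
The bundle $I'/II'$ is an extension of $\mc M$ by $\mc M'^2$, so $u+2v+m-j\ge0$.
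Hence $4(u+v)+3(m-j)\ge0$, that is, $m\le8-3j<0$.
\end{proof}

\begin{lem}\label{lem-4}
Suppose that $d>0$ and $|H-3F|=\varnothing$. Then $H.\Gamma\ge0$ for every integral curve $\Gamma$ with $F.\Gamma\ge4$.
\end{lem}

\begin{proof}
Put $k=F.\Gamma$ and $m=H.\Gamma$, and assume that $m<0$.
Since $h^0(H)\ge4$ and $|H-3F|=\varnothing$, the global sections of $\vp_*\mc O(H)$ generate a subsheaf of rank at least $2$.
So there are distinct prime divisors $S\sim H-jF$ and $S'\sim H-j'F$ with $j,j'\ge0$.
Both contain $\Gamma$, and $S.S'.F=6$.
Hence $k\le6$, and since $k\ge4$, the surface $S$ is smooth at the generic point of $\Gamma$.

Let $\wt S$ be the minimal resolution of the normalization of $S$, and $\wt\Gamma$ the proper transform of $\Gamma$.
Then $K_{\wt S}\sim-jF-\Delta$, where $\Delta$ is effective and does not contain $\wt\Gamma$.
By adjunction, $\wt\Gamma^2\ge jk-2$.
Since $(6\wt\Gamma-kH).F=0$ on $\wt S$, the Hodge index theorem gives
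\[0\ge(6\wt\Gamma-kH)^2\ge36(jk-2)-12km+k^2(d-6j)\ge dk^2-12km-72 .\]
The right side is at least $32+48-72>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
The bijection is Proposition~\ref{prop-class}.
Condition (a) says that $d>0$. By Lemma~\ref{lem-sec}, condition (b) says that $H$ is non-negative on sections.
For $(\beta,\tau)=(0,5)$ and $a=-1$, Lemma~\ref{lem-U} gives $\chi(\mc E)=0$, so (c) says that this bundle has no section.
With Lemma~\ref{lem-23}~(3), this shows that the three conditions are necessary.

Assume that they hold, and let $\Gamma$ be an integral curve with $H.\Gamma<0$.
It is neither vertical nor a section. By Lemmas~\ref{lem-3F} and \ref{lem-4}, $F.\Gamma$ is $2$ or $3$.
Condition (a) implies that $2\beta+\tau\le6$, and that $\beta+\tau\le4$ unless $(\beta,\tau)=(0,5)$.
By Lemma~\ref{lem-23}, we must have $(\beta,\tau)=(0,5)$, $F.\Gamma=2$ and $H.\Gamma=-1$.
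The equality case of Lemma~\ref{lem-23}~(2) then contradicts (c).
\end{proof}

\section{Existence of examples with prescribed coverings}\label{sec-exist}

This section contains the proof of Theorem~\ref{thm-exist}.
Let $\Bbbk\subset\C$ be a countable algebraically closed field over which both coverings are defined.
We call a line bundle on $D$ \emph{generic} if it is a generic point over $\Bbbk$ of its component of $\Pic D$.
A very general line bundle is generic.
Any two generic line bundles are conjugate under $\Aut(\C/\Bbbk)$ up to a twist.
So it suffices to check each assertion for one of them.

\begin{proof}[Proof of Theorem~\ref{thm-exist}~(1)]
Put $p=p_a(D)=\dim\Pic D$ and $J=\Jac B\times\Jac T$.
The scheme $\Div^eD$ of effective Cartier divisors of degree $e$ is smooth of dimension $e$.
It is irreducible, since a Cartier divisor moves into the smooth locus when its local equations are perturbed.
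Consider
\begin{equation}\label{eq-abel}
\Div^eD\times J\to\Pic^eD,\qquad(Z,L)\mapsto\mc O_D(Z)\otimes L^{-1}.
\end{equation}
A line bundle $\mc N$ of degree $e$ has $m(\mc N)=e+\beta+\tau-p$, so the source has dimension $p+m(\mc N)$.
Let $\mc N$ be generic. If $m(\mc N)<0$, then the fiber over $\mc N$ is empty, which proves condition (b).
If $m(\mc N)=0$, then the fiber is finite and reduced.
It is the scheme $Z\simeq\Sigma$ in the proof of Proposition~\ref{prop-count}, so it consists of $3^\beta2^\tau$ points.
The normal bundles of these sections have degree $-2$ and no non-zero section. Hence they are $\mc O(-1)^2$.
\end{proof}

The next argument imitates Mumford's use of elementary modifications in \cite{Mum71}.

\begin{lem}\label{lem-hecke}
Let $\beta=0$ and $\tau\le5$, and let $\mc N$ be generic. For $a=-1$ we have $h^0(\mc E)=5-\tau$.
\end{lem}

\begin{proof}
For any line bundle $\mc N$, let $\mc E_{\mc N}$ be the twist of $\mc E(\mc N)$ with $\chi=5-\tau\ge0$. By Lemma~\ref{lem-U}, it is the twist with $a=-1$.
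We claim that if $h^1(\mc E_{\mc N})>0$, then $h^1(\mc E_{\mc N(x)})=h^1(\mc E_{\mc N})-1$ for all but finitely many $x\in D$.

Let $t$ be a local coordinate at the image of $x$ in $\P^1$, and number the sheets so that $x$ has index $(1,1)$.
Let $b_1,b_2\in B$ be the points over $t=0$.
Passing to $\mc N(x)$ replaces $x_{11}$ by $tx_{11}$.
By (\ref{eq-monomials}), after a twist by $\mc O_B(b_1)$, the bundle $\mc E_{\mc N(x)}$ is the modification of $\mc E_{\mc N}$ with local bases
\[t^{-1}M_{11},\,M_{12},\,M_{13}\ \text{ at }b_1,\qquad tM_{21},\,M_{22},\,M_{23}\ \text{ at }b_2 .\]
Choose non-zero sections $w$ of $\mc E_{\mc N}$ and $w^*$ of $\mc E_{\mc N}^\vee\otimes\omega_B$.
The monodromy permutes the six monomials transitively.
So for general $x$, the coefficient of $M_{21}$ in $w$ is non-zero at $b_2$, and $w^*(M_{11})$ is non-zero at $b_1$.
The modification at $b_2$ therefore lowers $h^0$ by one and preserves $H^1$.
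By Serre duality, the modification at $b_1$ then lowers $h^1$ by one. This proves the claim.

Now choose points $x_1,x_2,\ldots$ of $D$ successively, algebraically independent over $\Bbbk$ and outside these finite sets.
The bundle $\mc O_D(x_1+\dots+x_r)$ is generic for $r\ge p_a(D)$.
By the claim, $h^1$ vanishes for one such $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}~(2)]
By part (1), Lemma~\ref{lem-hecke} and Theorem~\ref{thm-class}, $X$ is weak Fano and not Fano.
Suppose that $\psi$ contracts a divisor $\Delta\sim xH-yF$.
Since $H$ is $\vp$-ample, $\psi(\Delta)$ is a curve.
By the theorem of Wilson, Paoletti and Minagawa \cite[Proposition~1.8]{JPR05}, this curve is smooth, $\Delta$ is a conic bundle over it, and $\Delta.l=-2$ for a fiber $l$.
Thus $yF.l=2$.
Only finitely many sections are contracted, so a general $l$ is an irreducible bisection and $y=1$.
From $H^2.\Delta=0$ we get $xd=6$.

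Let $d=6$. Then $(\beta,\tau)=(0,4)$ by Lemma~\ref{lem-23}~(2), and every such $l$ is the horizontal part of some $Z_w$ with $a=-1$.
By Lemma~\ref{lem-hecke}, $w$ is unique up to scalars. This is a contradiction.

Let $d=2$. Then $\Delta\sim3H-F$, and Riemann--Roch and adjunction give
\[\chi(\mc O_\Delta)=1+\chi(2H-F)=-8,\qquad K_\Delta^2=(2H-F)^2(3H-F)=-72 .\]
The discriminant of the conic bundle has degree $8\chi(\mc O_\Delta)-K_\Delta^2=8$.
So at most $16$ sections are contracted by $\psi$, whereas $3^\beta2^\tau\ge32$. This is again a contradiction.
\end{proof}

\section{The flopping curves}\label{sec-flop}

In this section we prove Theorem~\ref{thm-flop}. We assume that $X$ is weak Fano and that $\psi$ is small.

\subsection{Multiplicities}\label{sub-mult}

A neighborhood of a one-dimensional fiber of $\psi$ has a small deformation in which the fiber breaks up into disjoint curves with normal bundle $\mc O(-1)^2$.
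Let $n_\gamma$ be the number of these curves with homology class $\gamma$ in the neighborhood; see \cite[\S1]{Wil99} and \cite{BKL01,NW21}.
We define $n_k$ as the sum of the $n_\gamma$ over all fibers and all $\gamma$ with $F.\gamma=k$. We use three known facts.

\begin{enumerate}[(i)]
\item For a flopping curve $C$, the number $n_{[C]}$ is the length of the Hilbert scheme at $C$, by conservation of number (cf.\ \cite{BKL01}). It equals $1$ if and only if $\mc N_{C/X}\simeq\mc O(-1)^2$.
\item If two distinct flopping curves $C,C'$ meet, then $n_{[C]+[C']}>0$. This is a special case of the theorem of Nabijou--Wemyss \cite{NW21} that $n_\gamma\ne0$ exactly for the restricted positive roots.
\item If a divisor $M$ on $X^+$ corresponds to $xH-yF$ on $X$, then
\[M^3=x^3d-18x^2y+y^3\sum n_kk^3,\qquad M.c_2(X^+)=24x-6y-2y\sum n_kk .\]
These are the formulas (2.1.1) and (2.1.2) of \cite{Wil99}. They are stated there for Calabi--Yau threefolds, but the proof takes place in a neighborhood of the flopping curves.
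\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-flop}~(1)]
Every flopping curve has positive degree over $\P^1$.
So (i) and Proposition~\ref{prop-count} give $n_1=3^\beta2^\tau$.

Let $M$ be the pull-back of the ample generator under the $K$-negative extremal contraction of $X^+$.
Then $y>0$.
The numbers $H^2.M=xd-6y$ and $H.M^2=x^2d-12xy$ are not changed by the flop, so Table~\ref{table} determines $(x,y)$.
Then (iii) gives $e:=\sum n_kk^3$ as follows.
\[
\begin{array}{c|cccccccc}
\text{No.}&1&2&3&4&5&7&8&9\\\hline
(x,y)&(1,1)&(1,1)&(1,1)&(1,1)&(1,1)&(3,2)&(2,1)&(2,1)\\
M^3&5&2&1&0&0&18&16&4\\
e&1&2&3&4&6&9&8&12\\
e-n_1&0&0&0&0&0&0&0&0
\end{array}
\]
\[
\begin{array}{c|cccccccc}
\text{No.}&10&11&12&13&14&15&16&17\\\hline
(x,y)&(3,1)&(2,1)&(2,1)&(3,1)&(4,1)&(3,1)&(6,1)&(6,1)\\
M^3&18&0&0&0&16&0&0&0\\
e&18&24&24&54&48&54&216&216\\
e-n_1&0&6&8&27&24&30&180&184
\end{array}
\]
The equation $e-n_1=8n_2+27n_3+\cdots$ has no solution in non-negative integers for No.11 and No.15.
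It has a unique solution in the other cases up to No.14.

For No.16 and No.17 we have $M.c_2(X^+)=6$, so $\sum n_kk=66$.
Together with $e=216$, this gives $n_k=0$ for $k\ge6$ and
\[n_2+4n_3+10n_4+20n_5=25,\qquad n_1=16+5n_3+16n_4+35n_5 .\]
For $n_1=36$ and $n_1=32$, the only solutions are those in Table~\ref{table}.
\end{proof}

\subsection{Atiyah flops}

\begin{lem}\label{lem-isolated}
If $X=X(\mc N)$ for a generic line bundle $\mc N$, then no flopping section meets another flopping curve.
\end{lem}

\begin{proof}
We may assume that $m(\mc N)=0$.
The source of (\ref{eq-abel}) is irreducible.
So the automorphisms of $\C$ over $\Bbbk$ which fix the point $\mc N$ permute the flopping sections transitively.
They act semi-linearly on $X(\mc N)$ and preserve $H$ and $F$.
If one flopping section met another, then each of them would, and (ii) would give $n_2\ge n_1/2$.
If one met a flopping curve of higher degree, we would get $\sum_{k\ge3}n_k\ge n_1$ in the same way.
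Both inequalities fail in every row of Table~\ref{table}.
\end{proof}

For $d=2$ we adapt Beauville's deformation argument for pairs \cite{Bea04}.

\begin{lem}\label{lem-d2}
If $d=2$, then the flop of a general small deformation of $X$ is an Atiyah flop.
\end{lem}

\begin{proof}
By \cite[Proposition~2.5]{JPR11}, $|H|$ is base point free and defines a double covering $\ol X\to\P^3$.
Small deformations of $X$ again have small $\psi$ and belong to the same row.
The group $\Aut^0X$ fixes the branch points of $T$, of which there are at least four.
So it acts on the generic fiber through its torus. It also fixes a flopping section, so it is trivial.
The Kuranishi space is smooth \cite{San14}, and its dimension is at least $-\chi(T_X)=15+h^{1,2}(X)$.
Replace $X$ by a general deformation.
Then each flopping curve, and each singular point $o\in\ol X$, extends over the Kuranishi space.

Let $P$ be the $\P^3$-bundle over this space which parametrizes the pairs $(X,S)$ with $S\in|H|$.
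The kernel of the Kodaira--Spencer map $T_P\to\Ext^1(\Omega_S,\mc O_S)$ is a quotient of $H^1(T_X(-S))=H^1(\Omega^2_X)$.
So this map has rank at least $18$.
It has rank at least $17$ on the hypersurface $P'\subset P$ where $\ol S=\psi(S)$ passes through $o$.

Take a general point of $P'$.
The members of $|H|$ through $o$ generate a reduction of the maximal ideal of $o$.
Hence $\ol S$ has at $o$ the same Du Val singularity as a general hyperplane section of the germ $(\ol X,o)$, and it is smooth elsewhere.
Moreover $S\to\ol S$ is a crepant partial resolution \cite{Rei83}.
The minimal resolutions are K3 surfaces with at least $17$ moduli.
So $H$, $F$ and the exceptional curves over $o$ span a lattice of rank at most $3$, and the singularity has type $A_1$ or $A_2$.

In the second case, the class $F-3H$, which is orthogonal to $H$ and has square $-18$, is a rational combination of the two exceptional curves.
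Their degrees $k_1,k_2\ge0$ over $\P^1$ then satisfy $k_1^2+k_1k_2+k_2^2=27$.
So $k_1=k_2=3$, and (ii) contradicts $n_6=0$.

Thus the type is $A_1$, the surface $S$ is smooth, and $C=\psi^{-1}(o)$ is irreducible.
The Kodaira--Spencer image of $T_P$ is the whole annihilator of $H$ and $F$ in $H^1(T_S)$.
The class of $C$ is not in the span of $H$ and $F$, since otherwise $F.C=6$.
So some tangent vector of $P$ has a non-zero obstruction class in $H^1(\mc N_{C/S})$.
Its image in $H^1(\mc N_{C/X})$ vanishes, because $C$ extends over the Kuranishi space.
Hence the sequence
\[0\to\mc O(-2)\to\mc N_{C/X}\to\mc O\to0\]
does not split, and $\mc N_{C/X}\simeq\mc O(-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flop}~(2)]
Let $X$ be as in Theorem~\ref{thm-exist}~(2).
By Theorem~\ref{thm-exist}~(1) and Lemma~\ref{lem-isolated}, its flopping sections are isolated and have normal bundle $\mc O(-1)^2$.
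Outside No.14, No.16 and No.17 we have $\sum_{k\ge2}n_k\le1$.
By (i), there is then at most one further flopping curve, and its normal bundle is $\mc O(-1)^2$.
So the flop is an Atiyah flop.
For No.16 and No.17 we apply Lemma~\ref{lem-d2} to $X$.
For No.14 we take the example of \cite[Theorem~1.1]{Fuk19}.
\end{proof}

\end{document}
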